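\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\begin{document}
\title{Scalar--photon coupling in cosmology: Quantum limits on blackbody heating, photon propagation, and a multimessenger bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar field that feeds energy to the photon bath changes the temperature history of the cosmic microwave background (CMB). For the coupling $e^{-\sigma\phi}\mathcal L_\gamma$, a recent Planck analysis reached a sensitivity $\epsilon_i\simeq2\times10^{-4}$ to the radiation-era transfer rate. It fixed the standard cosmological parameters and assumed a Planckian bath.

We determine what the Planckian assumption requires of the photon field and turn the answer into an upper limit.

We prove that the net number of photons created in a thermal bath by any linear quantum process, divided by the initial temperature, cannot increase with that temperature. Heating a blackbody by a temperature-independent factor therefore requires a growing photon speed. Linearity can be dropped if the bath remains in a Gibbs state, or if it is an ideal gas with the pressure that appears in the action. A Lyapunov estimate for the full background system shows that the transfer rate stays between $\epsilon_i/10$ and $2\epsilon_i$ until today.

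For each of these three descriptions of the bath, the timing of GW170817 and the survival of $100$~TeV photons give $\epsilon_i<1.2\times10^{-11}$ on the homogeneous background. The limit applies within $0<\epsilon_i\le10^{-3}$, $\sigma\ge0.02$, which contains the entire published likelihood grid. It is seven orders of magnitude below the Planck sensitivity and needs no fixed cosmological baseline.

Under these assumptions the interaction changes the photon temperature at $z=1100$ by a fraction below $5\times10^{-11}$. The same argument gives $\beta<3\times10^{-13}$ for a law $T\propto a^{-(1-\beta)}$ produced by linear, nondispersive photon dynamics that preserves temperature contrasts.
\end{abstract}

\section{Introduction}

In the $\Lambda$CDM model the CMB is a blackbody whose temperature falls as $1/a$, in agreement with its measured spectrum and anisotropies \cite{firas,planck18}. Departures are usually written as $T=T_0(1+z)^{1-\beta}$, with $\beta>0$ attributed to adiabatic photon creation \cite{lima00,lima26}. Direct temperature measurements give $\beta=(3.9^{+7.4}_{-8.2})\times10^{-3}$ \cite{kotani}. Anisotropies combined with baryon acoustic oscillations reach an uncertainty of about $10^{-3}$ \cite{planck15}.

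Bisabr obtained such a departure by coupling a scalar field exponentially to the radiation Lagrangian \cite{bis25a,bis25b}, and recently compared the photon version of the model with Planck data \cite{bis26}. The interaction is described by a coupling $\sigma$ and an initial transfer rate $\epsilon_i$, which plays the role of $4\beta$. At fixed standard parameters the profile likelihood crosses $\Delta\chi^2=3.84$ at $\epsilon_i\simeq1.98\times10^{-4}$. Reference~\cite{bis26} stresses that this is not a confidence limit. It also leaves open how the bath remains Planckian, how the factor $e^{-\sigma\phi}$ is normalized today, and how the solution depends on its initialization.

Several earlier results bear on the first question. Chluba showed that photon injection must be finely tuned to preserve a blackbody, and that isotropic injection reduces and distorts the anisotropies \cite{chluba14}; see also \cite{chluba26}. Izaurieta, Lepe and Quinzacara compared injection with a rescaling of all photon momenta, and noted that the latter also shifts spectral lines \cite{izaurieta}. These works study the consequences of prescribed kinetic operators. Separately, specific disformal couplings are known to change the photon speed and the properties of the CMB \cite{bruck,brax}, and GW170817 constrains them \cite{sakstein}. That constraint does not apply directly to a fluid model, which specifies no law of photon propagation.

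Our aim is to supply the missing link. We show that the thermal-bath law itself forces the photon speed to vary, under any one of three assumptions and without choosing a production mechanism. The central step is an inequality for linear photon creation, based on the amplifier-noise principle of Caves \cite{caves}. We also prove that the energy transfer persists to the present. A low-redshift timing measurement then limits the early-time parameter $\epsilon_i$. All calculations are analytic.

Section~2 gives the model and the persistence result. Section~3 derives the condition on the photon speed, and Section~4 confronts it with observations. Section~5 discusses consequences and limitations. The appendices contain the two longer proofs.

\section{Scalar--photon coupling: background and thermal bath}

\subsection{Action and field equations}

With $8\pi G=\hbar=k_B=1$, and with the light cone of $g_{\mu\nu}$ defining unit speed, the model of \cite{bis26} is
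\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\nabla\phi)^2-V(\phi)
+e^{-\sigma\phi}\mathcal L_\gamma+\mathcal L_u\right],
\qquad V=V_0e^{-\lambda\phi}.
\label{eq:action}
\end{equation}
Here $\mathcal L_\gamma=p_\gamma=\rho_\gamma/3$, and $\mathcal L_u$ describes the minimally coupled species. We take $\sigma,\lambda,V_0>0$. In terms of the gravitating density $\widetilde\rho_\gamma=e^{-\sigma\phi}\rho_\gamma$, the flat background obeys
\begin{subequations}\label{eq:background}
\begin{align}
3H^2&=\widetilde\rho_\gamma+\tfrac12\dot\phi^2+V+\rho_u,\\
\ddot\phi+3H\dot\phi&=\lambda V-\tfrac{\sigma}{3}\widetilde\rho_\gamma,\\
\dot{\widetilde\rho}_\gamma+4H\widetilde\rho_\gamma&=\tfrac{\sigma}{3}\dot\phi\,\widetilde\rho_\gamma .
\end{align}
\end{subequations}

The covariant balance law is $\nabla^\mu(e^{-\sigma\phi}T^{(\gamma)}_{\mu\nu})=-\sigma e^{-\sigma\phi}p_\gamma\nabla_\nu\phi$. For a perfect fluid with velocity $u^\mu$ it becomes
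\begin{equation}
\nabla^\mu T^{(\gamma)}_{\mu\nu}=\tfrac43\sigma\rho_\gamma\,u_\nu\,u^\mu\nabla_\mu\phi .
\label{eq:balance}
\end{equation}
The thermal-bath assumption of \cite{bis26} is that the spectrum stays Planckian, with $\rho_\gamma=a_RT^4$ and $a_R=\pi^2/15$. Projecting \eqref{eq:balance} along $u^\nu$ then gives
\begin{equation}
u^\mu\nabla_\mu\ln T=-\tfrac13\nabla_\mu u^\mu+\tfrac{\sigma}{3}u^\mu\nabla_\mu\phi .
\label{eq:localT}
\end{equation}
Between two times $t_1<t_2$ on the background, therefore,
\begin{equation}
a_2T_2=\kappa\,a_1T_1,\qquad \kappa=e^{\sigma(\phi_2-\phi_1)/3}.
\label{eq:Tlaw}
\end{equation}
For given $a(t)$ and $\phi(t)$ the factor $\kappa$ does not depend on $T_1$. Hotter and colder baths are heated by the same factor, so their temperature contrast is preserved. Section~3 uses this property.

\paragraph{Momentum balance.}
The projection of \eqref{eq:balance} orthogonal to $u^\nu$ is $u^\mu\nabla_\mu u_\nu=-(\delta_\nu^\mu+u_\nu u^\mu)\nabla_\mu\ln T$. In synchronous gauge, with conformal time $\tau$, its linearization has the friction coefficient $\partial_\tau\ln(aT)$:
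\begin{equation}
\partial_\tau\theta_\gamma+\tfrac{\sigma}{3}(\partial_\tau\phi)\,\theta_\gamma=\tfrac14k^2\delta_\gamma .
\end{equation}
The action thus requires a drag term that is absent from the Euler equation adopted in \cite{bis26}. Our limits do not depend on this term.

\subsection{Radiation era scaling branch and persistence of the transfer}
\label{sec:persistence}

The transfer rate and its value $\epsilon_i$ on the scaling branch satisfy \cite{bis26}
\begin{equation}
\epsilon(a)\equiv\frac{d\ln(a^4\rho_\gamma)}{d\ln a}=\frac{4\sigma}{3}\frac{d\phi}{d\ln a},
\qquad
\lambda=\frac{\sigma(16-\epsilon_i)}{3\epsilon_i}.
\label{eq:eps}
\end{equation}
The fixed points of exponential potentials are well known \cite{clw,amendola}. They do not by themselves control $\epsilon$ today, because the field can oscillate and the Universe is between matter and vacuum domination. We need a bound along the whole trajectory.

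We take the uncoupled species to be radiation, dust and a nonnegative vacuum energy, neglecting neutrino masses. With $a_0=1$, we assume
\begin{equation}
0<\epsilon_i\le10^{-3},\qquad \lambda\ge100,\qquad \rho_\Lambda\le3\rho_{m0},
\qquad \Omega_{\rm rad}\le10^{-2}\ \ \text{for}\ \ 0.1\le a\le1 .
\label{eq:domain}
\end{equation}
The second condition follows from the first whenever $\sigma\ge0.02$. The grid of \cite{bis26}, which has $3\times10^{-5}\le\epsilon_i\le5\times10^{-4}$ and $0.02\le\sigma\le0.10$, lies in this domain.

Let the solution start from the scaling data $\epsilon=\epsilon_i$, $d\epsilon/d\ln a=0$ at any $a_i\ge10^{-18}$ where $\Omega_{\rm rad}\ge0.99$. Then the exact solution of \eqref{eq:background} satisfies
\begin{equation}
\frac{\epsilon_i}{10}<\epsilon(a)<2\epsilon_i\qquad\text{for all } a_i\le a\le1 .
\label{eq:persistence}
\end{equation}
Appendix~\ref{app:persistence} gives the proof, including the gravitational backreaction of the scalar. It also covers a finite neighborhood of the scaling data, so \eqref{eq:persistence} is insensitive to the details of the initialization.

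\section{Photon-field realizations of the thermal bath}

\subsection{Assumptions and main inequality}
\label{sec:assumptions}

Consider a large comoving box in prescribed backgrounds $a(t)$ and $\phi(t)$. At each time the photons are bosonic modes with two polarizations. Their frequency $\omega(p,t)\ge0$ is a continuous increasing function of the physical momentum $p$. If $\omega=c_\gamma(t)p$, we call them nondispersive, and a Planck spectrum has total number and entropy
\begin{equation}
\mathcal N\propto\mathcal S\propto(aT/c_\gamma)^3 .
\label{eq:NS}
\end{equation}
Ordinary photons are the case $c_\gamma=1$.

We consider three ways of making the thermal-bath assumption precise.
\begin{itemize}
\item[(A)] \emph{Equation of state.} The bath is an ideal gas at zero chemical potential. At each $\phi$, and for $T$ in an open interval, its pressure is the term $e^{-\sigma\phi}a_RT^4/3$ in the action. The dispersion law and the dynamics are not prescribed.
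\item[(B)] \emph{Linear dynamics.} The photons are nondispersive and obey linear quantum field equations. For $T_1$ in an open interval, a thermal state evolves to a state with the Planck photon number at the temperature \eqref{eq:Tlaw}.
\item[(C)] \emph{Gibbs state.} The photons are nondispersive and have arbitrary quantum dynamics. For at least two values of $T_1$, a Gibbs state evolves to the Gibbs state at the temperature \eqref{eq:Tlaw}.
\end{itemize}
In (B) and (C) the photons may interact with any environment, including scalar fluctuations. The state at $t_1$ is the product of the thermal photon state and an environment state independent of $T_1$. This reflects the absence of memory in \eqref{eq:localT}.

Any one of these assumptions implies
\begin{equation}
\frac{c_\gamma(t_2)}{c_\gamma(t_1)}\ \ge\ \kappa
=\exp\left(\frac14\int_{a_1}^{a_2}\epsilon\,d\ln a\right).
\label{eq:main}
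\end{equation}
We prove the three cases in turn.

\subsection{Equation of state}

Let $\nu(\omega)$ be the number of modes per unit volume below frequency $\omega$, so that $\nu(\omega(p))=p^3/3\pi^2$. Write $n(x)=1/(e^x-1)$ and $b=1/T$. Each mode contributes $-T\ln(1-e^{-b\omega})=\int_\omega^\infty n(b\omega')\,d\omega'$ to the product of pressure and volume. Assumption (A) therefore reads
\begin{equation}
\int_0^\infty\nu(\omega)\,n(b\omega)\,d\omega=e^{-\sigma\phi}\frac{\pi^2}{45b^4}
\label{eq:eos}
\end{equation}
on some interval $b_1<b<b_2$.

Since $|n(b\omega)|\le n(\omega\,{\rm Re}\,b)$, the integral is holomorphic for ${\rm Re}\,b>b_1$. Hence \eqref{eq:eos} holds for every $b>b_1$. Now apply the M\"obius identity $e^{-x}=\sum_{j\ge1}\mu(j)\,n(jx)$. Termwise integration is allowed because $\sum j^{-4}$ converges, so \eqref{eq:eos} determines the Laplace transform of $\nu$, and thus $\nu$ itself.

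The function $e^{-\sigma\phi}\omega^3/3\pi^2$ solves \eqref{eq:eos}. The dispersion law is therefore uniquely
\begin{equation}
\omega=c_\gamma p,\qquad c_\gamma=e^{\sigma\phi/3}.
\label{eq:speed}
\end{equation}
This gives \eqref{eq:main} with equality. It also identifies the undetermined normalization of \cite{bis26} with an observable, $e^{-\sigma\phi_0}=c_{\gamma0}^{-3}$.

\subsection{Linear photon dynamics}
\label{sec:linear}

The most general linear evolution relates the final annihilation operators $\hat b_j$ to the initial ones $\hat a_k$ by
\begin{equation}
\hat b_j=\sum_k\left(U_{jk}\hat a_k+W_{jk}\hat a_k^\dagger\right)+\hat\xi_j ,
\label{eq:linear}
\end{equation}
where $\hat\xi_j$ acts on the environment. This includes absorption, spontaneous and stimulated emission, parametric amplification, mixing with other fields, and changes of frequency or direction in an external medium.

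For a thermal input the final mean photon number is
\begin{equation}
\mathcal N_2=\sum_kg_k\,n(\omega_k/T_1)+\mathcal N_{\rm sp},
\qquad g_k=\sum_j\left(|U_{jk}|^2+|W_{jk}|^2\right).
\label{eq:N2}
\end{equation}
Here $g_k$ is the gain of input mode $k$, and $\mathcal N_{\rm sp}\le\mathcal N_2<\infty$ is the number produced from the photon vacuum. The canonical commutators require
\begin{equation}
\mathcal N_{\rm sp}\ \ge\ \frac12\sum_k\max(g_k-1,0).
\label{eq:noise}
\end{equation}
This is a multimode form of the amplifier-noise bound \cite{caves}. Appendix~\ref{app:noise} derives it.

Define
\begin{equation}
w(x)=(T\partial_T-1)\,n(\omega/T)=-\frac{d}{dx}\frac{x}{e^x-1},\qquad x=\omega/T .
\end{equation}
The function $x/(e^x-1)=\frac x2\coth\frac x2-\frac x2$ is convex, because the second derivative of $y\coth y$ is $2(y\coth y-1)/\sinh^2y>0$. Its slope runs from $-\frac12$ at the origin to $0$ at infinity. Thus $0<w<\frac12$ at every frequency.

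By \eqref{eq:noise} the gains are bounded, so \eqref{eq:N2} may be differentiated term by term:
\begin{equation}
(T_1\partial_{T_1}-1)(\mathcal N_2-\mathcal N_1)
=\sum_k(g_k-1)\,w(\omega_k/T_1)-\mathcal N_{\rm sp}\ \le\ 0 .
\end{equation}
The last step uses $0<w<\frac12$ and \eqref{eq:noise}. Every linear process therefore satisfies
\begin{equation}
\frac{\partial}{\partial T_1}\left(\frac{\mathcal N_2-\mathcal N_1}{T_1}\right)\le0 .
\label{eq:creation}
\end{equation}
Being a monotonicity statement, \eqref{eq:creation} survives the large-volume limit.

In case (B), equations \eqref{eq:Tlaw} and \eqref{eq:NS} give
\begin{equation}
\frac{\mathcal N_2-\mathcal N_1}{T_1}=C\left[\left(\frac{\kappa\,c_{\gamma1}}{c_{\gamma2}}\right)^3-1\right]T_1^2,
\qquad C>0 .
\end{equation}
This is nonincreasing only if the bracket is nonpositive, which proves \eqref{eq:main}. In particular, no linear process acting on ordinary photons realizes \eqref{eq:Tlaw} with $\kappa>1$.

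\paragraph{Damping of temperature contrasts.}
Equation~\eqref{eq:creation} also covers processes that do not preserve contrasts. Define $T_2$, and hence $\kappa$, from the final photon number, and let $\mathcal T=\partial\ln T_2/\partial\ln T_1$. Then $(3\mathcal T-1)\mathcal N_2\le2\mathcal N_1$, or
\begin{equation}
\mathcal T\le\frac13+\frac23\left(\frac{c_{\gamma2}}{\kappa\,c_{\gamma1}}\right)^3 .
\label{eq:damping}
\end{equation}
At fixed speed, every linear heating mechanism reduces the contrast by a fraction of at least $2\ln\kappa$, to first order. The pure injection of \cite{chluba14} has $\mathcal T=\kappa^{-3}$ and reduces it by $3\ln\kappa$.

\subsection{Arbitrary dynamics with a Gibbs state}

A nondispersive photon gas has energy $\frac34T\mathcal S$ and $\ln Z=\frac14\mathcal S$, with $\mathcal S\propto T^3$. The relative entropy of its Gibbs states at $T$ and $\zeta T$ is consequently
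\begin{equation}
D(\varrho_T\Vert\varrho_{\zeta T})=\mathcal S(T)\left(\frac{3}{4\zeta}+\frac{\zeta^3}{4}-1\right).
\end{equation}
The bracket is positive for $\zeta\ne1$, and \eqref{eq:Tlaw} leaves $\zeta$ unchanged. Relative entropy cannot increase under a completely positive trace-preserving map \cite{lindblad}. Hence $\mathcal S_2\le\mathcal S_1$ in case (C), and \eqref{eq:NS} gives \eqref{eq:main}.

\paragraph{Choice of thermal density.}
In cases (B) and (C) we have shown that $aT/c_\gamma$ cannot increase whenever $T_2/T_1$ is independent of $T_1$. One might prefer to define $T$ by equating the energy density of the gas, $a_RT^4/c_\gamma^3$, with $\widetilde\rho_\gamma$ or with $\rho_\gamma$. Then $(aT/c_\gamma)^4c_\gamma$ is proportional to $e^{\sigma\phi/3}$ or $e^{4\sigma\phi/3}$, respectively. For increasing $\phi$ either choice again gives \eqref{eq:main}.

\subsection{An exact Planckian realization}

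The inequality \eqref{eq:main} is attained. Let the Maxwell field propagate in Gordon's optical metric \cite{gordon}, $g_{\mu\nu}+(1-c_\gamma^2)u_\mu u_\nu$, with $u^\mu$ the cosmic rest frame and $c_\gamma$ given by \eqref{eq:speed}. On the background its action is
\begin{equation}
S_\gamma=\frac12\int d\tau\,d^3x\left[c_\gamma^{-1}|\partial_\tau\mathbf A|^2-c_\gamma|\nabla\times\mathbf A|^2\right].
\end{equation}
The substitution $d\hat\tau=c_\gamma d\tau$ turns this into the flat Maxwell action. Every comoving occupation number is thus conserved, while physical frequencies scale as $c_\gamma/a$.

A Planck spectrum then remains exactly Planckian, with $T\propto e^{\sigma\phi/3}/a$. Its thermal energy density is $a_RT^4/c_\gamma^3=\widetilde\rho_\gamma$ and its pressure is $\widetilde\rho_\gamma/3$. The force on the scalar at fixed occupations is $-\partial_\phi\widetilde\rho_\gamma=-\sigma\widetilde\rho_\gamma/3$. All of \eqref{eq:background} and \eqref{eq:Tlaw} are reproduced, and (A), (B) and (C) hold together.

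The background model can therefore be realized without any distortion of the spectral shape. This realization modifies the Maxwell term, which \cite{bis26} sought to leave unchanged. Equation~\eqref{eq:main} shows that, under our assumptions, a change in propagation cannot be avoided.

\section{Multimessenger analysis}

\subsection{Data sets}

Gravitational waves travel at unit speed in \eqref{eq:action}. The burst GRB~170817A followed GW170817 by $1.74\pm0.05$~s \cite{gw}, and we use $\Delta t\le1.84$~s. Following \cite{gw}, we adopt $26$~Mpc, the lower end of the 90\% distance interval, and assume that the gamma rays were not emitted before the merger. Any intrinsic delay strengthens our limit. We also take $H_0\ge60\ {\rm km\,s^{-1}\,Mpc^{-1}}$.

Timing alone is insufficient, since a present speed above unity could compensate for a lower speed in the past. Electrons, however, are minimally coupled. A photon of energy $E_\gamma$ then decays rapidly to $e^+e^-$ if $E_\gamma^2(1-c_\gamma^{-2})>4m_e^2$ \cite{coleman,klinkhamer}. The Crab Nebula has been detected up to about $1$~PeV \cite{lhaaso}. Using only $E_\gamma=100$~TeV gives
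\begin{equation}
c_{\gamma0}-1\le\Delta_c=5.3\times10^{-17}.
\label{eq:decay}
\end{equation}

\subsection{Time-of-flight methodology}

One of (A)--(C) is now assumed to hold between any two times since the merger. Let $\epsilon_{\min}$ be the smallest value of $\epsilon$ in that period, and suppose that it is positive. Equations \eqref{eq:main} and \eqref{eq:decay} give
\begin{equation}
c_\gamma(a)\le(1+\Delta_c)\,a^{\epsilon_{\min}/4}.
\end{equation}

Let $\chi$ be the comoving distance and $\tau_b$ the conformal lookback time. The gravitational wave takes conformal time $\chi$. The photons cover the same distance in at most $\chi+\Delta t$, so
\begin{equation}
\chi\le(1+\Delta_c)\int_0^{\chi+\Delta t}a^{\epsilon_{\min}/4}\,d\tau_b .
\end{equation}
Inserting $\ln a=-H_0\tau_b[1+O(H_0\tau_b)]$ yields
\begin{equation}
\epsilon_{\min}\le\frac{8}{H_0\chi}\left(\frac{\Delta t}{\chi}+\Delta_c\right)\left[1+O(H_0\chi)\right].
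\label{eq:tof}
\end{equation}

\subsection{Results}

For $\chi=26\ {\rm Mpc}=2.68\times10^{15}$~s, we have $\Delta t/\chi\le6.9\times10^{-16}$ and $H_0\chi\ge5.2\times10^{-3}$. The leading term of \eqref{eq:tof} is $1.14\times10^{-12}$. Rounding up to cover the percent-level redshift corrections,
\begin{equation}
\epsilon_{\min}<1.2\times10^{-12}.
\label{eq:limit0}
\end{equation}
This step uses neither the scalar potential nor the domain \eqref{eq:domain}. Within that domain, \eqref{eq:persistence} gives our principal result,
\begin{equation}
\epsilon_i<1.2\times10^{-11}.
\label{eq:limit}
\end{equation}
Every interacting point on the likelihood grid of \cite{bis26} exceeds this limit by more than a factor of $10^6$.

In case (A) the normalization is determined as well. Since $c_\gamma$ increases, $\chi\le c_{\gamma0}(\chi+\Delta t)$. Combining this with \eqref{eq:speed} and \eqref{eq:decay},
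\begin{equation}
-1.6\times10^{-16}\le e^{-\sigma\phi_0}-1\le2.1\times10^{-15}.
\label{eq:norm}
\end{equation}

The proofs for (B) and (C) use only the independence of $\kappa$ from $T_1$. They apply to any contrast-preserving law $T\propto a^{-(1-\beta)}$, for which $\epsilon=4\beta$. Equation~\eqref{eq:limit0} then gives $\beta<3\times10^{-13}$.

\paragraph{A limit from microwave data only.}
Equation~\eqref{eq:limit} applies one speed from the CMB band to $100$~TeV. This is a consequence of (A), taken as exact, and a hypothesis in (B) and (C). It could fail in an effective theory with a low cutoff.

A weaker limit avoids high-energy photons. The gigahertz counterpart of GW170817 appeared within $17$ days \cite{hallinan}, so $\Delta t/\chi\le5.5\times10^{-10}$. A cavity experiment at $13$~GHz found $\tilde\kappa_{\rm tr}=(-6.0\pm4.0)\times10^{-10}$ \cite{nagel}. If the preferred frame is not carried along with the laboratory, then $c_{\gamma0}\simeq1-\tilde\kappa_{\rm tr}$ and $\Delta_c\le1.4\times10^{-9}$ at two standard deviations. Neglecting the drift during the few years between these measurements, \eqref{eq:tof} and \eqref{eq:persistence} give $\epsilon_i<3.1\times10^{-5}$.

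\subsection{Comparison with Planck and statistical interpretation}

Table~\ref{tab:results} collects the results. Our limits propagate conservative ends of published intervals, and we assign them no joint confidence level. The standard parameters enter only through the lower bound on $H_0$ and the density inequalities in \eqref{eq:domain}. The baryon fraction, primordial spectrum and optical depth do not enter, so degeneracies among them cannot relax the limits.

\begin{table}[!htbp]
\centering
\begin{tabular}{lll}
\hline
Quantity & Earlier result & This work\\
\hline
$\epsilon_i$ & crossing at $1.98\times10^{-4}$ \cite{bis26} & $<1.2\times10^{-11}$\\
$\epsilon_i$, microwave data only & as above & $<3.1\times10^{-5}$\\
$|e^{-\sigma\phi_0}-1|$, case (A) & undetermined \cite{bis26} & $\le2.1\times10^{-15}$\\
$\beta$, cases (B) and (C) & uncertainty $\sim10^{-3}$ \cite{planck15} & $<3\times10^{-13}$\\
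\hline
\end{tabular}
\caption{Comparison with earlier results. The new limits assume one of the descriptions in Section~\ref{sec:assumptions}, whereas the earlier analyses do not specify the photon dynamics. The first three rows refer to the domain \eqref{eq:domain}. The limits on $\epsilon_i$ and $\beta$ are one-sided.}
\label{tab:results}
\end{table}

\section{Discussion and conclusions}

A Planckian bath is a strong assumption when the photons gain energy. At fixed speed, multiplying every temperature by the same factor requires a photon yield proportional to $T^3$, and \eqref{eq:creation} shows that no linear quantum process supplies it. The photon speed must then grow, and this growth can be measured far more accurately than the temperature.

The resulting limit removes the cosmological effect of the coupling. From \eqref{eq:persistence} and \eqref{eq:limit},
\begin{equation}
\left|\ln\frac{aT}{T_0}\right|\le\frac{\epsilon_i}{2}\ln\frac1a<5\times10^{-11}
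\qquad\text{at } z=1100 .
\end{equation}
For $\sigma\ge0.02$, equation \eqref{eq:Omegaphi} below also gives $\Omega_\phi<2\times10^{-12}$ throughout the evolution. In this domain the interaction cannot appreciably change the sound horizon or the inferred Hubble constant.

The result has three limitations. First, it requires one of (A)--(C). We have not excluded a bath that violates all three, such as a nonlinear mechanism producing a Planck mean spectrum in a non-Gibbs state of ordinary photons. Nor does the timing limit apply to injection that damps temperature contrasts as strongly as \eqref{eq:damping} demands at fixed speed. Such injection does not obey the local law \eqref{eq:localT}.

Second, the conversion from the present rate to $\epsilon_i$ is proved only in the domain \eqref{eq:domain}. The large illustrative values used in \cite{bis26}, such as $\epsilon_i=0.023$, lie outside it. For them we claim only \eqref{eq:limit0}.

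Third, propagation was calculated on the homogeneous background. Only radiation sources the scalar directly. In case (A) its static response gives $\delta\ln c_\gamma\simeq\frac29\sigma^2\Phi_\gamma$, where $\Phi_\gamma$ is the Newtonian potential of the radiation alone. A Galactic potential of $10^{-6}$, a radiation fraction of $10^{-8}$ and $\sigma\le0.1$ give at most about $2\times10^{-17}$, well below $\Delta t/\chi$. This is an order-of-magnitude estimate and is not part of the proofs.

\paragraph{Data and code availability.}
All observational inputs are taken from the cited publications. No simulations or likelihood evaluations were performed.

\appendix

\section{Derivation of the noise bound}
\label{app:noise}

Take the photon vacuum as input to \eqref{eq:linear}, so that
\begin{equation}
\mathcal N_{\rm sp}=\sum_j\langle\hat b_j^\dagger\hat b_j\rangle
=\sum_{jk}|W_{jk}|^2+\sum_j\langle\hat\xi_j^\dagger\hat\xi_j\rangle
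\ \ge\ \sum_{jk}|W_{jk}|^2 .
\label{eq:Wbound}
\end{equation}
Choose finite sets $I$ of input modes and $O$ of output modes. The columns $U_k=(U_{jk})_{j\in O}$, $k\in I$, span a space of dimension at most $|I|$. Let $\{e^{(\mu)}\}$ be an orthonormal basis of that space, and define the canonical modes $\hat d_\mu=\sum_{j\in O}\overline{e^{(\mu)}_j}\,\hat b_j$.

The environment contributes a nonnegative amount to $\langle\hat d_\mu\hat d_\mu^\dagger\rangle$, and the cross terms vanish. Hence
\begin{equation}
\sum_{k\in I}|\langle e^{(\mu)},U_k\rangle|^2\le\langle\hat d_\mu\hat d_\mu^\dagger\rangle
=1+\langle\hat d_\mu^\dagger\hat d_\mu\rangle .
\end{equation}
The modes $\hat d_\mu$ together contain at most $\mathcal N_{\rm sp}$ photons. Summing over $\mu$, and then enlarging $O$, gives
\begin{equation}
\sum_{k\in I}\sum_j|U_{jk}|^2\le|I|+\mathcal N_{\rm sp}.
\end{equation}
Adding \eqref{eq:Wbound}, we find $\sum_{k\in I}(g_k-1)\le2\mathcal N_{\rm sp}$. The supremum over finite $I$ is \eqref{eq:noise}.

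\section{Derivation of the persistence bound}
\label{app:persistence}

\subsection{Variables and Lyapunov function}

Primes denote $d/d\ln a$. Put $\lambda_*=\lambda+\sigma/3$ and $\alpha=\sigma/3\lambda_*=\epsilon_i/16\le6.25\times10^{-5}$. Define
\begin{equation}
v=\lambda_*\phi'=\frac{4\epsilon}{\epsilon_i},\qquad
Y=\frac{\lambda\lambda_*V}{H^2},\qquad
B=\sigma\lambda_*\Omega_\gamma,\qquad
q=\frac{v^2}{2\lambda_*^2},
\end{equation}
where $\Omega_\gamma=\widetilde\rho_\gamma/3H^2$. Let $r=\Omega_{\rm rad}$, which includes the photons, $m=\Omega_m$, and $l=1-r-m=\Omega_\Lambda+\Omega_\phi$. Then $h\equiv-H'/H=2r+\frac32m+q$, and \eqref{eq:background} becomes
\begin{align}
v'&=Y-B-(3-h)v, & Y'&=[2h-(1-\alpha)v]\,Y,\nonumber\\
B'&=(2h-4+\alpha v)B, & r'&=(2h-4)r+\alpha v\Omega_\gamma,\qquad m'=(2h-3)m .
\end{align}

We compare $(v,Y)$ with the reference values $(3+f,Y_*)$, where
\begin{equation}
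Y_*=B+4r+\tfrac92m,\qquad f=\frac{B+4r}{Y_*},\qquad f_\gamma=\frac{B+4\Omega_\gamma}{Y_*}.
\end{equation}
Note that $0\le f_\gamma\le f\le1$. Write $s=f(1-f)\le\frac14$, $d=f-r$ and $y=v-3-f$. Differentiation gives the exact relations
\begin{align}
Y_*'/Y_*&=2h-3-f+\alpha vf_\gamma=-(d+3l)+2q+\alpha vf_\gamma,\\
f'&=-s+\alpha vf_\gamma(1-f),\label{eq:fprime}\\
[\ln(Y/Y_*)]'&=-y+\alpha v(1-f_\gamma),\\
y'&=Y-Y_*-(3-h)y+\mathcal R,
\end{align}
with
\begin{equation}
\mathcal R=\tfrac12s-\left(1+\tfrac f2\right)d-\left(9+\tfrac32f\right)l+(3+f)q-\alpha vf_\gamma(1-f).
\label{eq:R}
\end{equation}

The Lyapunov function is
\begin{equation}
E=y^2+2\left[Y-Y_*-Y_*\ln(Y/Y_*)\right].
\end{equation}
The terms $y(Y-Y_*)$ cancel in its derivative, leaving
\begin{equation}
E'=\frac{Y_*'}{Y_*}E-(3-f+\alpha vf_\gamma)y^2+2\mathcal Ry+2\alpha v(1-f_\gamma)(Y-Y_*).
\end{equation}
From $\ln x\le2(\sqrt x-1)$ we have $E\ge y^2+2(\sqrt Y-\sqrt{Y_*})^2$, and hence $Y\le2Y_*+E$. Also $(1-f_\gamma)Y_*\le\frac92$. Completing the square in $y$, we obtain for $v\ge0$
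\begin{equation}
E'\le-(d+3l)E+\frac{\mathcal R^2}{3-f}+2qE+\alpha v(9+3E).
\label{eq:Eineq}
\end{equation}
The bound on $Y$ also controls the backreaction:
\begin{equation}
\Omega_\phi=\frac q3+\frac{Y}{3\lambda\lambda_*}\le\frac q3+\frac{2\alpha}{1-\alpha}+\frac{9+E}{3\lambda^2}.
\label{eq:Omegaphi}
\end{equation}

We prove \eqref{eq:persistence} for all initial data with $E(a_i)\le1$ and $10^{-18}\le a_i\le0.1$. The scaling data are included. They have $v=4$ and $v'=0$, so that $y=1-f$ and $Y-Y_*=\frac32m+12l-4q$. For $r\ge0.99$ this gives $|y|\le0.012$, $|Y-Y_*|\le0.12$ and $Y_*\ge3.96$, whence $E(a_i)<0.01$.

\subsection{Evolution up to $a=0.1$}

As long as $E\le\frac94$, we have $\frac32\le v\le\frac{11}2$. Equations \eqref{eq:domain} and \eqref{eq:Omegaphi} then give
\begin{equation}
q\le1.52\times10^{-3},\qquad \alpha v\le3.44\times10^{-4},\qquad l\le1.01\times10^{-3}+3a^3 .
\end{equation}
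The last two terms of \eqref{eq:Eineq} total less than $0.0125$.

Split $\mathcal R=\mathcal R_1+\eta_1$, with $\mathcal R_1=\frac12s-(1+\frac f2)d$. By \eqref{eq:R},
\begin{equation}
|\eta_1|\le0.011+32a^3,\qquad \frac{\mathcal R^2}{3-f}\le\frac59\mathcal R_1^2+5\eta_1^2 .
\end{equation}
Suppose $\frac54\le E\le\frac94$. There are two cases.
\begin{itemize}
\item If $d\ge0$, then $\mathcal R_1^2\le\frac14s^2+\frac94d^2$. Since $d\le1$, we get $-dE+\frac59\mathcal R_1^2\le\frac5{36}s^2$.
\item If $d<0$, use $f/(1-f)\ge\frac89\,r/(1-r)$. This gives $r\le9f/(8+f)$, so $-d\le s/8$ and $0\le\mathcal R_1\le\frac{11}{16}s$. Thus $-dE+\frac59\mathcal R_1^2\le\frac9{32}s+\frac59(\frac{11}{16})^2s^2\le0.347s$.
\end{itemize}
In either case
\begin{equation}
E'\le0.347s+5\eta_1^2+0.0125 .
\end{equation}

Equation~\eqref{eq:fprime} gives $f'\le-(1-\alpha v)s$, so $\int s\,d\ln a\le1.001$. The interval lasts fewer than $40$ e-folds, and $\int5\eta_1^2\,d\ln a\le0.06$. If $E$ exceeds $\frac54$, integrate from the last time at which it equaled $\frac54$:
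\begin{equation}
E\le1.25+0.35+0.06+0.50=2.16<\tfrac94 .
\end{equation}
By continuity $E$ never reaches $\frac94$, and these estimates hold up to $a=0.1$.

\subsection{Evolution from $a=0.1$ to the present}

Set $J=E/(3+f)^2$, so that $J\le0.24$ at $a=0.1$. As long as $J\le\frac34$, we have $E\le12$ and $|y|\le\frac{\sqrt3}{2}(3+f)$. Consequently
\begin{equation}
0.401<v<7.47,\qquad q\le2.8\times10^{-3},\qquad \alpha v\le4.7\times10^{-4},\qquad \Omega_\phi\le0.002 .
\label{eq:late}
\end{equation}
Since $\Omega_\Lambda\le3m$, we also have $l\le\frac34+\frac14\Omega_\phi\le0.751$.

Let $\bar l=1-l$, and write $\mathcal R/(3+f)=-Q+\eta_2$ with
\begin{equation}
Q=\frac{\frac12f+f^2+(9+\frac32f)l}{3+f}=3l+f\,\frac{\frac32\bar l-(1-f)}{3+f}.
\end{equation}
Then $0\le Q\le3l+\frac38f\bar l\le3$. Using $r\le0.01$, the remainder obeys $-4\times10^{-5}\le\eta_2\le6.6\times10^{-3}$, so $(Q-\eta_2)^2\le Q^2+3\times10^{-4}$.

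Moreover $-f'\le s$ and $f-2s/(3+f)=f(1+3f)/(3+f)\ge f^2$. Equation~\eqref{eq:Eineq} therefore gives
\begin{align}
J'&\le-(f^2+3l)J+\frac{Q^2}{3-f}+(r+2q)J+\alpha v(1+3J)+1.5\times10^{-4}\nonumber\\
&\le-(f^2+3l)J+\frac{Q^2}{3-f}+0.014 .
\label{eq:Jineq}
\end{align}

We compare $J$ with $K(l)=\frac14\bar l+\frac98l^2$, whose derivative is $K_l=\frac94l-\frac14$. The background equations give
\begin{equation}
l'=3l\bar l+rl-2q\bar l-\alpha v\Omega_\gamma .
\end{equation}
Since $-\frac14\le K_l\le\frac32$ and $K_l\bar l\le\frac49$, it follows that $K'\ge3l\bar lK_l-0.003$. Next,
\begin{align}
3l\bar lK_l+(f^2+3l)K&=\tfrac98(3+f^2)l^2+\bar l\left(\tfrac{27}8l^2+\tfrac14f^2\right),
\label{eq:cmp1}\\
\frac{Q^2}{3-f}&\le\frac{9l^2}{3-f}+\bar l\left(\tfrac98fl+\tfrac9{128}f^2\right).
\label{eq:cmp2}
\end{align}
Each of the two terms on the right of \eqref{eq:cmp1} dominates its counterpart in \eqref{eq:cmp2}. For the first, $(3+f^2)(3-f)=8+(1-f)^3\ge8$. For the second, $\frac98fl\le\frac{27}8l^2+\frac3{32}f^2$ and $\frac3{32}+\frac9{128}<\frac14$.

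Combining these estimates with \eqref{eq:Jineq},
\begin{equation}
(J-K)'\le-(f^2+3l)(J-K)+0.017 .
\end{equation}
At $a=0.1$ we have $l\le0.0041$, so $K>0.24\ge J$. Convexity gives $K\le0.697$ for $0\le l\le0.751$. Hence
\begin{equation}
J\le0.697+0.017\ln10<0.74<\tfrac34 .
\end{equation}
By continuity \eqref{eq:late} holds up to $a=1$. Since $\epsilon=\epsilon_iv/4$, the two stages together prove \eqref{eq:persistence}.

\begin{thebibliography}{99}
\bibitem{firas} D.~J.~Fixsen et al., Astrophys. J. \textbf{473}, 576 (1996).
\bibitem{planck18} Planck Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{lima00} J.~A.~S.~Lima, A.~I.~Silva and S.~M.~Viegas, Mon. Not. R. Astron. Soc. \textbf{312}, 747 (2000).
\bibitem{lima26} J.~A.~S.~Lima, S.~R.~G.~Trevisani and R.~C.~Santos, arXiv:2606.17072.
\bibitem{kotani} T.~Kotani, T.~Oka and R.~Enokiya, arXiv:2602.22399.
\bibitem{planck15} Planck Collaboration, Astron. Astrophys. \textbf{594}, A13 (2016).
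\bibitem{bis25a} Y.~Bisabr, arXiv:2502.08541.
\bibitem{bis25b} Y.~Bisabr, arXiv:2505.15651.
\bibitem{bis26} Y.~Bisabr, \emph{Scalar--photon coupling in cosmology: Radiation evolution, recombination, and CMB signatures}, arXiv:2610.40319.
\bibitem{chluba14} J.~Chluba, Mon. Not. R. Astron. Soc. \textbf{443}, 1881 (2014), arXiv:1405.1277.
\bibitem{chluba26} J.~Chluba, S.~Evangelista, T.~Daman and G.~Vasil, arXiv:2602.14963.
\bibitem{izaurieta} F.~Izaurieta, S.~Lepe and C.~Quinzacara, arXiv:2611.08422.
\bibitem{bruck} C.~van de Bruck, J.~Morrice and S.~Vu, Phys. Rev. Lett. \textbf{111}, 161302 (2013), arXiv:1303.1773.
\bibitem{brax} P.~Brax, C.~Burrage, A.-C.~Davis and G.~Gubitosi, JCAP \textbf{11}, 001 (2013), arXiv:1306.4168.
\bibitem{sakstein} J.~Sakstein and B.~Jain, Phys. Rev. Lett. \textbf{119}, 251303 (2017), arXiv:1710.05893.
\bibitem{caves} C.~M.~Caves, Phys. Rev. D \textbf{26}, 1817 (1982).
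\bibitem{clw} E.~J.~Copeland, A.~R.~Liddle and D.~Wands, Phys. Rev. D \textbf{57}, 4686 (1998).
\bibitem{amendola} L.~Amendola, Phys. Rev. D \textbf{62}, 043511 (2000).
\bibitem{lindblad} G.~Lindblad, Commun. Math. Phys. \textbf{40}, 147 (1975).
\bibitem{gordon} W.~Gordon, Ann. Phys. (Leipzig) \textbf{72}, 421 (1923).
\bibitem{gw} B.~P.~Abbott et al., Astrophys. J. Lett. \textbf{848}, L13 (2017), arXiv:1710.05834.
\bibitem{coleman} S.~Coleman and S.~L.~Glashow, Phys. Lett. B \textbf{405}, 249 (1997).
\bibitem{klinkhamer} F.~R.~Klinkhamer and M.~Schreck, Phys. Rev. D \textbf{78}, 085026 (2008).
\bibitem{lhaaso} LHAASO Collaboration, Science \textbf{373}, 425 (2021).
\bibitem{hallinan} G.~Hallinan et al., Science \textbf{358}, 1579 (2017).
\bibitem{nagel} M.~Nagel et al., Nat. Commun. \textbf{6}, 8174 (2015), arXiv:1412.6954.
\end{thebibliography}

\end{document}
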